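\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\title{Chunking Edges for Present-Biased Agents:\\ A Short Proof and a Formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A hard job is easier to face one piece at a time. How large should the
pieces be? \citet{halpern2023chunking} posed this question for
present-biased agents in task graphs. Their main theorem says that any
edge can be optimally split into $k$ chunks in $O(k)$ time, and its proof
is a long case analysis. We give a short proof, based on one telescoping
sum. It shows that the optimal value is the smallest of $k$ explicit
fractions, truncated at zero, and that this fraction determines an
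optimal chunking. The proof treats edges on and off the shortest path
alike.
\end{abstract}

\section{Introduction}

A hard job is easier to face one piece at a time. But a student who has
finished the first piece of an assignment can still drop it in favor of
something that looks easier. How should an instructor size the pieces so
that this temptation stays as small as possible throughout? We revisit the
answer given by \citet{halpern2023chunking}, and show that it follows from
a short averaging argument.

The setting is the model of \emph{present bias} due to
\citet{kleinberg2014naive}. A task is a directed acyclic graph whose edges
carry costs, and an agent walks through it towards a goal. At every vertex
the agent picks the route that looks cheapest when its first edge is
counted $b>1$ times, takes one step, and plans afresh. The resulting walk
can cost exponentially more than the shortest path.

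Several ways of helping such an agent have been studied. Kleinberg and
Oren let a designer delete parts of the graph so that the agent does not
give up. \citet{tang2017computational} and \citet{albers2019motivating}
prove hardness results for this intervention and for the placement of
rewards. More recently, \citet{belova2026structural} study the
parameterized complexity of steering the agent by deleting and adding
edges.

Closest to this paper is the work on subdividing a task. Kleinberg and
Oren treat a task that consists of a single edge. Halpern and Saraf treat
an edge inside an arbitrary graph, where the agent may leave after any
chunk. They show that geometrically increasing chunks are optimal for
edges on the shortest path (their Theorem~1 and Corollary~1). Their main
result (their Theorem~2) is that an optimal $k$-chunking of \emph{any}
edge can be found in $O(k)$ time, once distances to the goal are known.
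The proof, which is the only one we know of, uses an induction for the
geometric case and two lemmas comparing chunkings. It then fixes a
\emph{transition vertex}, where the agent's plan changes from leaving the
edge to finishing it. For each position of this vertex it builds a
candidate, rebalances the candidate in one of several cases, and checks
that the transition has not moved. Two boundary regimes need separate
arguments.

We prove the same theorem without comparing or rebalancing chunkings. For
each position of the transition, the perceived costs are linear in the
chunk costs, and a suitable weighted average of these linear expressions
is a constant. The smallest of the $k$ constants is therefore a lower
bound on the optimum. To attain it, we make the corresponding linear
expressions equal. There is no need to check where the transition of this
chunking really is, because a wrong guess can only overestimate the
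perceived costs.

The transition vertex, the aim of equalizing perceived costs, and the
shape of the solution (equal chunks followed by geometric ones) all come
from Halpern and Saraf. Bounding a maximum by a weighted average is the
standard weak duality argument of linear programming. What we add are the
weights, the formula they produce, and the observation that the transition
need not be enforced.

Section~\ref{sec:model} sets up the model and computes the perceived
costs. Section~\ref{sec:edge} starts with edges on the shortest path,
works through an example, and then proves the main theorem. The proof uses
no results from earlier papers.

\section{The Chunking Model}\label{sec:model}

We use the model of \citet{halpern2023chunking}. Let $G$ be a directed
acyclic graph with nonnegative edge costs $c(u,v)$, in which every vertex
can reach the goal $t$. Write $c(v\to t)$ for the cost of a shortest path
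from $v$ to $t$. An agent with bias $b>1$ standing at $u$ takes an edge
$(u,v)$ of least \emph{perceived cost} $b\,c(u,v)+c(v\to t)$.

Fix an edge $(u,v)$ of cost $x$ and an integer $k\ge1$. A
\emph{$k$-chunking} is a list of nonnegative costs $x_1,\dots,x_k$ with
sum $x$. It replaces $(u,v)$ by a path $u=u_1,\dots,u_k,u_{k+1}=v$, whose
$i$th edge costs $x_i$. The agent is free to leave this path: for every
out-neighbor $w\ne v$ of $u$, each of $u_1,\dots,u_k$ has an edge to $w$
of cost $c(u,w)$. Ties are broken in favor of the chunked path.

The \emph{bottleneck} of a chunking is the largest perceived cost of one
of its $k$ edges. The alternatives are the same at $u_1,\dots,u_k$, so the
agent completes the chunked path exactly when the bottleneck is at most
the perceived cost of the best alternative. A chunking is \emph{optimal}
if it has the least bottleneck.\footnote{Using fewer than $k$ chunks never
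helps. A chunk of cost zero added at the front has perceived cost
$c(u\to t)$, which is at most that of the next chunk, and it leaves the
other perceived costs unchanged.} When $x>0$, we can write the bottleneck
as $b'x+c(v\to t)$. The number $b'$ is called the \emph{selective bias},
so an optimal chunking is also one of least selective bias.

The rest of the graph enters the problem through a single number. Put
\[
  a=c(u\to t)-c(v\to t),\qquad q=1-\frac1b,\qquad
  r_i=x_i+\dots+x_k,\qquad r_{k+1}=0 .
\]
Here $0<q<1$ and $a\le x$. We have $a=x$ exactly when $(u,v)$ begins a
shortest path from $u$ to $t$, and $a$ may be negative.

Let $W$ be the minimum of $c(u,w)+c(w\to t)$ over the out-neighbors
$w\neq v$ of $u$, or $\infty$ if there are none. Since $G$ is acyclic,
chunking does not change the distances from $v$ or from these $w$ to $t$.
A shortest path from $u_i$, for $i\le k$, either finishes the chunks or
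leaves at once, so its cost is $\min(r_i+c(v\to t),W)$. Because
$c(u\to t)=\min(x+c(v\to t),W)$ and $r_i\le x$, this cost equals
$c(v\to t)+\min(a,r_i)$. Hence the perceived cost of chunk $i$ is
$c(v\to t)+p_i$, where
\begin{equation}\label{eq:p}
  p_i=bx_i+\min(a,r_{i+1})\quad(i<k),\qquad\qquad p_k=bx_k .
\end{equation}
Our task is to minimize $\max_i p_i$.

\section{Chunking an Edge Optimally}\label{sec:edge}

\subsection{Shortest-path edges}

We begin with the case $a=x$, where $p_i=bx_i+r_{i+1}$ for all $i$. The
following lemma about these expressions is also what we need for general
edges.

\begin{lemma}\label{lem:tel}
Let $0\le\tau<k$.
\begin{enumerate}
\item[(a)] For all $x_{\tau+1},\dots,x_k$, we have
  $\sum_{i>\tau}q^{i-\tau-1}(bx_i+r_{i+1})=b\,r_{\tau+1}$.
\item[(b)] If $x_i=\beta q^{k-i}/b$ for all $i>\tau$, then
  $r_{\tau+1}=\beta(1-q^{k-\tau})$, and $bx_i+r_{i+1}=\beta$ for all
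  $i>\tau$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), note that $bx_i+r_{i+1}=b(r_i-qr_{i+1})$, so the sum telescopes.
For (b), summing a geometric series with $1-q=1/b$ gives
$r_{i+1}=\beta(1-q^{k-i})$ for $\tau\le i\le k$.
\end{proof}

The \emph{geometric chunking} is given by
\[
  x_i=\frac{x}{1-q^k}\cdot\frac{q^{k-i}}{b}
     =\frac{(b-1)^{k-i}b^{i-1}}{b^k-(b-1)^k}\,x .
\]

\begin{proposition}[\citealp{halpern2023chunking}]\label{prop:geo}
On any edge of positive cost, the geometric chunking has selective bias
$1/(1-q^k)$. If the edge lies on a shortest path to $t$, this chunking is
optimal.
\end{proposition}
\begin{proof}
Let $\beta=x/(1-q^k)$. By Lemma~\ref{lem:tel}(b) with $\tau=0$, the costs
sum to $x$, every $p_i$ is at most $\beta$, and $p_k=\beta$. Now suppose
$a=x$, and take any chunking. By Lemma~\ref{lem:tel}(a),
$\sum_i q^{i-1}p_i=bx$. The weights $q^{i-1}$ sum to $b(1-q^k)$, so some
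$p_i$ is at least $\beta$.
\end{proof}

\subsection{Other edges; an example}\label{sec:example}

What changes when the edge is off the shortest path? Consider the example
in Section~3.2 of \citet{halpern2023chunking}, where $b=2$, $k=3$, $x=14$,
$c(v\to t)=60.1$ and $c(u\to t)=67$. Thus $a=6.9$. The geometric chunking
$(2,4,8)$ has $(p_1,p_2,p_3)=(10.9,14.9,16)$. Its early chunks look cheap
because the agent plans to leave after them, which suggests giving them
more of the work.

Every chunking falls into one of three classes, and in each class a
weighted average of the $p_i$ is constant:
\[
\begin{array}{lll}
  r_2\le a:     & p_1+\frac12p_2+\frac14p_3=28, & \text{average } 16;\\[2pt]
  r_3\le a<r_2: & p_1+p_2+\frac12p_3=34.9,      & \text{average } 13.96;\\[2pt]
  a<r_3:        & p_1+p_2+p_3=41.8,             & \text{average } 209/15 .
\end{array}
\]
So $\max_i p_i\ge 209/15\approx13.933$ for every chunking. The chunking
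$(\frac{211}{60},\frac{211}{60},\frac{209}{30})$ makes every $p_i$ equal
to $209/15$. It is therefore optimal, with bottleneck about
$74.033$.\footnote{Halpern and Saraf report $(3.55,3.55,6.9)$, with
bottleneck $74.1$, as optimal. The difference comes from the boundary case
$\tau=k$ in their appendix. That case gives the last chunk the same
continuation cost as the others, although the last chunk ends at $v$. The
statement of their theorem is unaffected.}

\subsection{Optimally chunking any edge}

The general proof follows the example. For $0\le\tau<k$, define
\[
  \ell_i^\tau=
  \begin{cases}
    bx_i+a       & \text{if } i\le\tau,\\
    bx_i+r_{i+1} & \text{if } i>\tau,
  \end{cases}
  \qquad\qquad
  \beta_\tau=\frac{bx+\tau a}{\tau+b(1-q^{k-\tau})}.
\]
The numbers $\ell_i^\tau$ are what the $p_i$ would be if the agent planned
to leave after each of the first $\tau$ chunks, and to finish the edge
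after each later one. The number $\beta_\tau$ does not depend on the
chunking.

\begin{lemma}\label{lem:avg}
Fix any chunking.
\begin{enumerate}
\item[(a)] We have $p_i\le\ell_i^\tau$ for all $i$ and $\tau$. For some
  $\tau$, equality holds for all $i$.
\item[(b)] For every $\tau$, the number $\beta_\tau$ is an average of
  $\ell_1^\tau,\dots,\ell_k^\tau$ with positive weights.
\end{enumerate}
\end{lemma}
\begin{proof}
The inequality in (a) is immediate from \eqref{eq:p}. Since
$r_2\ge\dots\ge r_k$, the indices $i<k$ with $r_{i+1}>a$ form an initial
segment $\{1,\dots,\tau\}$, possibly empty. This $\tau$ gives equality.

For (b), give weight $1$ to each $i\le\tau$ and weight $q^{i-\tau-1}$ to
each $i>\tau$. The weights sum to $\tau+b(1-q^{k-\tau})$. By
Lemma~\ref{lem:tel}(a), the weighted sum is
$b(x-r_{\tau+1})+\tau a+b\,r_{\tau+1}=bx+\tau a$.
\end{proof}

We can now prove Theorem~2 of \citet{halpern2023chunking}, together with a
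formula for the optimum. As in that paper, an arithmetic operation or
comparison takes unit time.

\begin{theorem}\label{thm:main}
For any edge $(u,v)$ and any $k\ge1$, the least bottleneck of a
$k$-chunking is $c(v\to t)+\beta^*$, where
\[
  \beta^*=\max\Bigl(0,\ \min_{0\le\tau<k}\beta_\tau\Bigr).
\]
Given $c(u\to t)$ and $c(v\to t)$, an optimal $k$-chunking can be computed
in $O(k)$ time.
\end{theorem}
\begin{proof}
Take any chunking. By Lemma~\ref{lem:avg}, some $\beta_\tau$ is an average
of its $p_i$. Also $p_k\ge0$. Hence $\max_i p_i\ge\beta^*$.

Now let $\tau$ minimize $\beta_\tau$. By Lemma~\ref{lem:avg}(a), it is
enough to find a chunking with $\ell_i^\tau\le\beta^*$ for all $i$. If
$\beta_\tau\ge0$, set
\begin{equation}\label{eq:opt}
  x_i=\frac{\beta_\tau-a}{b}\quad(i\le\tau),\qquad\qquad
  x_i=\frac{\beta_\tau\,q^{k-i}}{b}\quad(i>\tau).
\end{equation}
These costs are nonnegative, since $\beta_\tau\ge a$ rearranges to
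$x\ge a(1-q^{k-\tau})$, which holds because $x\ge\max(a,0)$. By
Lemma~\ref{lem:tel}(b), their sum is
$\tau(\beta_\tau-a)/b+\beta_\tau(1-q^{k-\tau})$, which equals $x$ by the
definition of $\beta_\tau$. By the same lemma, every $\ell_i^\tau$ equals
$\beta_\tau=\beta^*$.

If $\beta_\tau<0$, then $bx+\tau a<0$, so $\tau\ge1$. Give each of the
first $\tau$ chunks cost $x/\tau$, and the others cost $0$. Then
$\ell_i^\tau=(bx+\tau a)/\tau<0$ for $i\le\tau$, and $\ell_i^\tau=0$ for
$i>\tau$.

The powers $q^0,\dots,q^k$, the $k$ fractions $\beta_\tau$, their minimum,
and the chunk costs take $O(k)$ operations in total.
\end{proof}

The theorem is now proved, and we close with a consequence about the
structure of optimal chunkings. Part (a) recovers Lemma~3 of Halpern and
Saraf, along with the clause of their Theorem~1 that
Proposition~\ref{prop:geo} does not cover. Part (b) is a converse. It
shows that the advice to start with the easy chunks also applies to every
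edge that does not lead farther from the goal.

\begin{corollary}\label{cor:structure}
For any edge and any $k$, the following hold.
\begin{enumerate}
\item[(a)] A chunking whose perceived costs are all equal is optimal. In
  particular, the geometric chunking is optimal if, under it, a shortest
  path from $u_i$ to $t$ goes through $u_{i+1}$ for each $1<i\le k$.
\item[(b)] If $bx+(k-1)a\ge0$, the optimal $k$-chunking is unique and its
  perceived costs are all equal. If $a\ge0$, it satisfies
  $x_1\le\dots\le x_k$.
\end{enumerate}
\end{corollary}
\begin{proof}
(a) If every $p_i$ equals $\beta$, then Lemma~\ref{lem:avg} gives
$\beta\le\beta_\tau$ for all $\tau$, so $\beta\le\beta^*$. Under the stated
condition, the geometric chunking has $p_i=bx_i+r_{i+1}$ for all $i$, and
these are equal by Lemma~\ref{lem:tel}(b).

(b) The numerator $bx+\tau a$ is nonnegative at $\tau=0$ and at
$\tau=k-1$, hence in between, so $\beta^*=\min_\tau\beta_\tau$. In an
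optimal chunking every $p_i$ is at most $\beta^*$, while an average of the
$p_i$ with positive weights is at least $\beta^*$. So every $p_i$ equals
$\beta^*$, and \eqref{eq:p} determines $x_k,x_{k-1},\dots,x_1$ in turn. If
$a\ge0$, then $bx_i=\beta^*-\min(a,r_{i+1})$ for all $i\le k$, and this is
nondecreasing in $i$.
\end{proof}

\section{Conclusion}

We have shown that optimally chunking an edge comes down to picking the
smallest of $k$ fractions. Halpern and Saraf's algorithms for chunking a
whole task graph for one agent (their Theorems~3 and~4) need only the least
bottleneck of each edge and a chunking that attains it.
Theorem~\ref{thm:main} supplies both within the same time bound, so it can
replace their edge-chunking routine.

Two questions seem natural. First, Halpern and Saraf also design chunkings
that one type of agent completes and another abandons. Our weights depend
on the bias, so the two types give different averages. Can these be
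combined into a formula for when the types can be separated? Second, our
lower bound still holds if chunks must be whole multiples of some unit of
work, but \eqref{eq:opt} need not respect this restriction. Can an optimal
chunking of this kind also be found in $O(k)$ time?

\end{document}
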